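\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\al\alpha
\newcommand\ga\gamma
\newcommand\de\delta
\newcommand\ep\varepsilon
\newcommand\la\lambda
\newcommand\si\sigma
\newcommand\tha\theta
\newcommand\om\omega
\newcommand\La{\Lambda}
\newcommand\Om{\Omega}
\newcommand\iy\infty
\newcommand\thalf{\tfrac12}
\newcommand\cA{\mathcal{A}}
\newcommand\cP{\mathcal{P}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\bs{\mathbf{s}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Sym{\operatorname{Sym}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Remark}[theorem]{Remark}
\newenvironment{remark}{\begin{Remark}\rm}{\end{Remark}}
\newcommand\Proof{\smallskip\noindent{\bf Proof}\quad}

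\begin{document}
\title{Structure relations of arbitrary order\\ for orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthogonal polynomials in the Laguerre-Hahn class, together with their
associated polynomials, satisfy linear differential equations of order four
with coefficients of bounded degree. The converse is proved for equations of
arbitrary order, which need only hold for infinitely many $n$. The same is done
for $q$-difference equations on the Askey-Wilson lattice. These results follow
from a theorem about Stieltjes functions which are quotients of holonomic
series. Outside the Laguerre-Hahn class the corresponding polynomials satisfy
no algebraic differential or $q$-difference relation of bounded order and total
degree, unless the degrees of its coefficients grow linearly with $n$. For linear
relations the exact rate of growth is found. It is also shown that a
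differential equation for the orthogonal polynomials alone cannot always be
reduced to order two or four, contrary to a statement usually attributed to
Hahn. There are positive measures for which the minimal order is six.
\end{abstract}

\section{Introduction}
The classical orthogonal polynomials are singled out by their structure
relation, which expands $\pi(x)p_n'(x)$, for a fixed polynomial $\pi$, in terms
of $p_{n+1}$, $p_n$ and $p_{n-1}$ (Al-Salam \& Chihara \cite{AC}). Askey asked
what happens if a longer expansion
\begin{equation}
\pi(x)\,p_n'(x)=\sum_{|j|\le s}a_{n,j}\,p_{n+j}(x)
\label{eq:structure}
\end{equation}
is allowed. This leads to the semi-classical polynomials, see Maroni \cite{Mar}.
For Askey-Wilson polynomials Koornwinder \cite{K} found a structure relation,
and lowering and raising relations, in which a combination of $p_n[qz]$ and
$p_n[q^{-1}z]$ takes the place of the derivative. By the three-term recurrence
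relation each of these formulas becomes a relation between $p_n$, $p_{n-1}$ and
finitely many of their derivatives or $q$-shifts, with coefficients of bounded
degree. The present paper is about the general form of Askey's question.
Which orthogonal polynomials satisfy any relation of this kind, of any order,
linear or not?

We treat two cases simultaneously:
\[
\begin{array}{llll}
\mbox{(D)}& x=z,& \tha f=f',& \La=\CC[z],\\[2pt]
\mbox{(AW)}& x=\thalf(z+z^{-1}),& (\tha f)[z]=f[qz],& \La=\CC[z,z^{-1}].
\end{array}
\]
Let $u$ be a linear functional on $\CC[x]$ with $u(1)=1$ which has monic
orthogonal polynomials $p_n$, with $h_n:=u(p_n^2)\ne0$. Positivity is not
assumed. The {\em Stieltjes function} is the formal series
$S=\sum_{j\ge0}u(x^j)\,x^{-j-1}$, and the {\em associated polynomial}
$p^{(1)}_{n-1}$ is the polynomial part of $Sp_n$.

In case (D) the functional $u$ is called {\em Laguerre-Hahn} if
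\begin{equation}
g_0S'=g_1S^2+g_2S+g_3
\label{eq:ricD}
\end{equation}
for some $g_i\in\La$, not all zero. It is semi-classical if one can take
$g_1=0$. In case (AW) we call $u$ Laguerre-Hahn if, for some integer $k\ge1$
and some $g_i\in\La$, not all zero,
\begin{equation}
g_0\,S[q^kz]\,S[z]+g_1\,S[q^kz]+g_2\,S[z]+g_3=0
\label{eq:ricAW}
\end{equation}
holds for the expansions of $S$ both at $z=\iy$ and at $z=0$. After replacing
$z$ by $q^{-k/2}z$ and symmetrizing under $z\to z^{-1}$, this is the Riccati
equation of Magnus \cite{M88} for the Askey-Wilson operator with base $q^k$.

By a {\em linear equation} of order at most $r$ for $f$ we mean an identity
$\sum_{j=0}^rc_j\,\tha^jf=0$ with $c_j\in\La$ not all zero. Laguerre \cite{L}
showed that semi-classical polynomials satisfy linear equations of order two
with coefficients of bounded degree. Laguerre-Hahn polynomials satisfy such
equations of order four, see Magnus \cite{M84}, \cite{M88} and Bangerezako
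\cite{B}. Much less is known about the converse. Hahn \cite{H78} treated
differential equations of order two, and Magnus \cite[\S3]{M95} treated first
order lowering relations on non-uniform lattices. That a differential equation
of order four forces \eqref{eq:ricD} is a conjecture going back to \cite{M84},
recorded as open in \cite{KMR} and \cite{KR}. For higher order, Hahn's papers
\cite{H78}, \cite{H83} are commonly quoted (see \cite[\S1]{KR}) for the
statement that the order can always be reduced to two or four. The coefficients
may here depend on $n$ in any way. This distinguishes the problem from the
Bochner-Krall problem, for which see Castillo \& Shapiro \cite{CS}.

A Laurent series is called {\em holonomic} if it satisfies a linear equation.
We will use the condition
\begin{itemize}
\item[(H)] $S$ is a quotient of two holonomic series in $\CC((z^{-1}))$.
\end{itemize}
In case (D) it holds in particular if the moments satisfy a linear recurrence
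relation with polynomial coefficients. A {\em relation of order $\rho$} for
$p_n$ is an identity
\begin{equation}
\Phi\bigl(p_n,p_{n-1},\tha p_n,\tha p_{n-1},\ldots,
\tha^\rho p_n,\tha^\rho p_{n-1}\bigr)=0,
\label{eq:relation}
\end{equation}
where $\Phi$ is a nonzero polynomial in $2\rho+2$ variables with coefficients
in $\La$. Its {\em total degree} refers to these variables, while $\deg\Phi$
denotes the degree of its coefficients in $x$ (see the Conventions below). The
structure relation of \cite{K} is linear and has order two.

Our first result is a converse of the theorems of Laguerre and Magnus. It has
no restriction on the order and no assumption on $u$.

\begin{theorem}
\label{th:main}
In either case the following statements are equivalent.
\begin{itemize}
\item[\rm(a)] The functional $u$ is Laguerre-Hahn.
\item[\rm(b)] All $p_n$ and $p_{n-1}^{(1)}$ satisfy linear equations of order
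at most four with coefficients of bounded degree. In case {\rm(AW)} these are
equations in $\tha^k$, for a fixed $k\ge1$.
\item[\rm(c)] For infinitely many $n$, both $p_n$ and $p_{n-1}^{(1)}$ satisfy
linear equations of bounded order with coefficients of bounded degree.
\item[\rm(d)] Condition {\rm(H)} holds, and for infinitely many $n$ there is a
relation $\Phi_n$ for $p_n$ of bounded order and bounded total degree with
$\deg\Phi_n=o(n)$.
\end{itemize}
\end{theorem}

The main step is the following lower bound.

\begin{theorem}
\label{th:gap}
Assume that {\rm(H)} holds and that $u$ is not Laguerre-Hahn. Fix $\rho\ge0$
and $d\ge1$, and put $N:=\binom{2\rho+2+d}{d}$.
\begin{itemize}
\item[\rm(i)] For all sufficiently large $n$, every relation
\eqref{eq:relation} of total degree at most $d$ has $\deg\Phi\ge n/(2N)$.
\item[\rm(ii)] The least value of $\deg\Phi$ for a homogeneous linear relation
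\eqref{eq:relation} is $n/(2\rho+1)+o(n)$.
\end{itemize}
\end{theorem}

Linear relations of the degree given in (ii) exist for any two polynomials of
degree at most $n$, by counting constants. So, under (H), the orthogonal
polynomials either are Laguerre-Hahn or have asymptotically no better linear
relations than arbitrary polynomials.

The associated polynomials cannot be dropped from (c), nor can (H) be dropped
from (d). In fact, Hahn's statement is false in the form quoted above.

\begin{theorem}
\label{th:six}
Let $\al$ be irrational and let $p_n$ be the orthogonal polynomials for the
measure
\begin{equation}
\mu=\sum_{k\in\ZZ}\frac{1}{1+k^2}\,\de_{\cos2\pi k\al}.
\label{eq:measure}
\end{equation}
In case {\rm(D)}, and in case {\rm(AW)} for every $q$, each $p_n$ satisfies a
linear equation of order six with coefficients of degree at most six. The $p_n$
do not satisfy, for all large $n$, linear equations of order at most five with
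coefficients of bounded degree. They are not Laguerre-Hahn.
\end{theorem}

This example is a variant of a family found by Magnus \cite[\S5]{M95}. Its
bearing on Hahn's statement seems not to have been noticed. Note that we obtain
the fourth order conjecture for $p_n$ alone only under (H), and that we do not
classify the examples of the kind given in Theorem \ref{th:six}.

The proofs use Diophantine approximation. A relation of small degree is an
unusually good simultaneous approximation to polynomials in
$S,\tha S,\ldots,\tha^\rho S$. In \S\ref{sec:subspace} we prove a subspace
theorem which confines such approximations to subspaces of bounded degree. In
\S\ref{sec:spaces} we show that a subspace can only be responsible for them if
its stabilizer is so large that $S$ satisfies a Riccati equation. Theorem
\ref{th:gap} follows in \S\ref{sec:degree}. Theorem \ref{th:main} is proved in
\S\ref{sec:LH}, where we also discuss the logarithmic weight and Prudnikov's
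weights. Theorem \ref{th:six} is the topic of \S\ref{sec:six}.

\bigskip\noindent
{\bf Conventions}\\
Throughout, $0<q<1$. Put $K:=\CC(z)$, $F_\iy:=\CC((z^{-1}))$ and
$F_0:=\CC((z))$. Let $\Pi$ be the set of poles of $x$, so $\Pi=\{\iy\}$ in case
(D) and $\Pi=\{\iy,0\}$ in case (AW). For $v\in\Pi$ we regard $\CC((x^{-1}))$ as
a subfield of $F_v$. The order of the pole of $f\in F_v$ at $v$ is written
$\deg_vf$. It is negative at a zero, and it is not increased by $\tha$. For a
vector, a matrix or a polynomial, $\deg_v$ is the maximum over the entries or
coefficients. For a nonzero vector $y$ over $\La$ put
\[
\deg y:=\frac1{|\Pi|}\sum_{v\in\Pi}\deg_vy\ \ge0.
\]
For polynomials in $x$ this is the usual degree. A family in $\La$ or $F_v$ is
called {\em bounded} if it lies in a finite dimensional complex vector space.
The nonzero members of a bounded family take only finitely many values of
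$\deg_v$.

A {\em module} over $K$ or $F_v$ is a finite dimensional vector space with an
additive map $\tha$. In case (D) we require $\tha(fw)=f'w+f\,\tha w$. In case
(AW) we require that $\tha$ is bijective and $\tha(fw)=(\tha f)(\tha w)$. We use
the standard facts that the homomorphisms between two modules over $K$ form a
finite dimensional complex vector space, and that the holonomic series in $F_v$
form a ring which contains $K$ and is stable under $\tha$. In case (AW) the
substitution $z\to z^{-1}$ shows that (H) implies the same condition in $F_0$.

\section{A subspace theorem for holonomic series}
\label{sec:subspace}
Analogues of the theorems of Roth and Schmidt for solutions of linear
differential equations are due to Chudnovsky \& Chudnovsky \cite{CC} and Osgood
\cite{O}. We need a version which is uniform in the linear forms and which
covers $q$-difference equations, so we give a proof. The comparison of two
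consecutive symmetric powers is a device of Steinmetz \cite{St}.

\begin{proposition}
\label{th:subspace}
For each $v\in\Pi$ let $\cA_v\subset F_v$ be a finite dimensional complex vector
space of holonomic series. Let $m\ge1$ and $\ep>0$. There are a constant $c$ and
a bounded set $\La_0\subset\La$ with the following property. For each $v$ let
$L_{v,1},\ldots,L_{v,m}$ be linear forms in $m$ variables with coefficients in
$\cA_v$, linearly independent over $F_v$. Then every $y\in\La^m$ either
satisfies a relation $\sum_j\la_jy_j=0$ with $\la_j\in\La_0$ not all zero, or
\begin{equation}
\sum_{v\in\Pi}\sum_{i=1}^m\deg_vL_{v,i}(y)\ge-\ep\deg y-c.
\label{eq:subspace}
\end{equation}
\end{proposition}
\Proof
All constants below depend only on the $\cA_v$, $m$ and $\ep$. All elements of
the $\cA_v$ satisfy one common linear equation. Let $A$ be the module over $K$
generated by an element $e\ne0$ subject to this equation. Then every $a\in\cA_v$
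defines a homomorphism $A\to F_v$ with $e\mapsto a$.

Let $M_s$ be the submodule of $\Sym^sA$ generated by $e^s$. Its dimension is
positive and grows at most polynomially in $s$. Hence we can fix $s$ such that
the dimensions $l$ of $M:=M_s$ and $l'$ of $M':=M_{s+1}$ satisfy
\begin{equation}
l'\le\Bigl(1+\frac{\ep}{2m}\Bigr)\,l.
\label{eq:ratio}
\end{equation}
Fix bases of $M$ and $M'$, and let a subscript $v$ denote extension of scalars
to $F_v$. Contraction with the homomorphism $e\mapsto a$, divided by $s+1$, is
a homomorphism $\Sym^{s+1}A_v\to\Sym^sA_v$. It restricts to a homomorphism
\[
\kappa_a\colon M'_v\to M_v,\qquad \kappa_a(e^{s+1})=a\,e^s,
\]
which depends linearly on $a$. Given $y$, put
$w:=(y_1e^{s+1},\ldots,y_me^{s+1})\in(M')^m$.

First suppose that $w$ does not generate $(M')^m$. Then $w$ is killed by a
nonzero homomorphism onto a simple module, which is one of the finitely many
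composition factors of $M'$. If $f_1,\ldots,f_m$ are the components of this
homomorphism, then $\sum_jy_jf_j(e^{s+1})=0$. The vectors $f_j(e^{s+1})$ are not
all zero, and they lie in a fixed finite dimensional complex vector space. Take
a suitable coordinate and clear denominators. This gives the first alternative.

Now suppose that $w$ generates $(M')^m$. Then the matrix $W$ with columns
$\tha^kw$, $0\le k<ml'$, is nonsingular. Its entries are fixed $K$-linear
combinations of the $\tha^iy_j\in\La$. So $\det W$ has a fixed denominator, and
\begin{equation}
\sum_{v\in\Pi}\deg_v\det W\ge-c_1.
\label{eq:lower}
\end{equation}

For an upper bound fix $v$, write $L_{v,i}(y)=\sum_ja_{ij}y_j$, and consider the
homomorphism
\[
\kappa:=(\kappa_{a_{ij}})\colon (M'_v)^m\to(M_v)^m.
\]
It is surjective. Indeed, let $(\phi_1,\ldots,\phi_m)$ be the projection onto
its cokernel. Then $\sum_ia_{ij}\,\phi_i(e^s)=0$ for all $j$. The matrix
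$(a_{ij})$ is invertible, so all $\phi_i(e^s)$ vanish, and the cokernel is zero.

Choose a nonzero maximal minor of $\kappa$. Complete the matrix of $\kappa$ by
$m(l'-l)$ unit rows to a square matrix $\tilde\kappa$ whose determinant is this
minor, up to sign. The possible minors form a bounded family, so
$\deg_v\det\tilde\kappa\ge-c_2$. The $i$-th component of $\kappa(\tha^kw)$
equals $\tha^k\bigl(L_{v,i}(y)\,e^s\bigr)$. Hence $\tilde\kappa W$ has, for each
$i$, $l$ rows with $\deg_v$ at most $\deg_vL_{v,i}(y)+c_3$. Its remaining rows
have $\deg_v$ at most $\deg_vy+c_3$. Therefore
\[
\deg_v\det W\le l\sum_{i=1}^m\deg_vL_{v,i}(y)+m(l'-l)\deg_vy+c_4.
\]
Sum over $v$ and use \eqref{eq:lower} and \eqref{eq:ratio} to obtain
\eqref{eq:subspace}.
\qed

\section{Spaces of relations}
\label{sec:spaces}
Fix $\rho$. Define an algebra $R$ of dimension $\rho+1$ over $\CC$, and the
{\em jet} $\hat f\in R\otimes F_v$ of $f\in F_v$, by
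\[
\begin{array}{lll}
\mbox{(D)}&R=\CC[t]/(t^{\rho+1}),&\hat f=\sum_{i=0}^\rho f^{(i)}\,t^i/i!\,,\\[3pt]
\mbox{(AW)}&R=\CC^{\rho+1},&\hat f=(f,\tha f,\ldots,\tha^\rho f).
\end{array}
\]
The map $f\mapsto\hat f$ is a ring homomorphism. We apply it entrywise to
matrices. For a field $\Om\supset\CC$ write $R_\Om:=R\otimes\Om$.

Regard $R^2$ as a space of columns $(\xi,\eta)$ of dimension $2\rho+2$. Then
\eqref{eq:relation} takes the form $\Phi(\hat p_n,\hat p_{n-1})=0$. Let $\cP$ be
the $K$-vector space of polynomials on $R^2$ of total degree at most $d$, or
else the space of linear forms on $R^2$. The group $GL_2(R_\Om)$ acts on
$\cP\otimes_K\Om$ by composition. Put
\[
\cP_0:=\{\Psi\in\cP\mid\Psi(1,0)=0\},
\]
where $1$ is the unit of $R$. The {\em weight} of a monomial is its degree in
the coordinates of $\xi$ minus its degree in the coordinates of $\eta$. Let
$\chi_1,\chi_2,\ldots$ be the monomials in $\cP$, with weights $w_1,w_2,\ldots$.

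Let $\Om\supset K$ be a field and $\si\in R_\Om$. Define linear forms
$\ell_i^\si$ on $\cP\otimes_K\Om$ by
\begin{equation}
\Psi\circ E(\si)=\sum_i\ell^\si_i(\Psi)\,\chi_i,\qquad
E(\si):=\begin{pmatrix}1&\si\\0&1\end{pmatrix}.
\label{eq:forms}
\end{equation}
For a subspace $U\subset\cP$ of dimension $m\ge1$ put
\begin{equation}
\nu(U,\si):=\max_I\Bigl(-\sum_{i\in I}w_i\Bigr),
\label{eq:nu}
\end{equation}
where $I$ runs over the sets of $m$ indices for which the $\ell_i^\si$,
$i\in I$, are linearly independent on $U\otimes_K\Om$. Equivalently, if $\om$
spans $\bigwedge^mU$, then $-\nu(U,\si)$ is the lowest weight which occurs in
$\om\circ E(\si)$. Finally let $\nu_v(U):=\nu(U,\hat S)$, with $\hat S$ taken in
$R\otimes F_v$.

Invariants of this type were used in Diophantine approximation by Faltings \&
W\"ustholz \cite{FW}. The alternative for the stabilizer in the next proof is a
finite dimensional form of the one which underlies the hypertranscendence
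results of Hardouin \& Singer \cite{HS}.

\begin{proposition}
\label{th:slope}
Assume that {\rm(H)} holds and that $u$ is not Laguerre-Hahn. Let
$U\subset\cP_0$ be a nonzero subspace. Then the integers $\nu_v(U)$, $v\in\Pi$,
are nonnegative and not all zero.
\end{proposition}
\Proof
Let $\Om$ be an algebraically closed field of infinite transcendence degree
over $K$.

\smallskip\noindent{\em Step 1.}
Fix $v$. We claim that there are three $K$-embeddings of
$K(S,\tha S,\ldots,\tha^\rho S)\subset F_v$ into $\Om$ such that the images
$\si_1,\si_2,\si_3$ of $\hat S$ have pairwise invertible differences in $R_\Om$.

In case (D) it is enough that the three images of $S$ are distinct. This can be
arranged, because a series of degree at most two over $K$ satisfies
\eqref{eq:ricD}.

In case (AW) we have $S\notin K$. Otherwise both expansions of $S$ would be
rational in $z$, and \eqref{eq:ricAW} would amount to two linear conditions over
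$K$ on four unknowns. By (H), $S$ lies in a $\tha$-stable subfield of $F_v$
which is finitely generated over $K$. The elements of this subfield which are
algebraic over $K$ form a finite $\tha$-stable extension of $K$. Its branch
points form a finite set invariant under $z\to qz$, so they lie in $\{0,\iy\}$.
Thus the extension is of the form $\CC(z^{1/j})$, and $j=1$ because it is
contained in $F_v$. So $S$, and with it every $\tha^iS$, is transcendental over
$K$. Now take three embeddings which send a transcendence basis to three
disjoint parts of an algebraically independent set. They give three different
images to each $\tha^iS$. This proves the claim.

Since $U$ is defined over $K$, we have $\nu(U,\si_i)=\nu_v(U)$ for $i=1,2,3$.

\smallskip\noindent{\em Step 2.}
For $i\ne j$ put
\[
g:=\begin{pmatrix}\si_j&\si_i\\1&1\end{pmatrix}
=E(\si_i)\begin{pmatrix}\si_j-\si_i&0\\1&1\end{pmatrix},\qquad
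Z_{ij}:=g\,\diag(1,-1)\,g^{-1}.
\]
Composition with an invertible diagonal matrix preserves weights, and a
substitution $\eta\to\eta+c\,\xi$ only adds terms of higher weight. Hence the
lowest weight in $\om\circ g$ is $-\nu(U,\si_i)$. Interchanging the columns of
$g$ reverses all weights, so the highest weight in $\om\circ g$ is
$\nu(U,\si_j)$. It follows that $\nu_v(U)\ge0$.

Suppose from now on that $\nu_v(U)=0$ for all $v$. Let
$\fs\subset\fsl_2(R_K)$ be the Lie algebra over $K$ of all elements whose action
on $\cP$ preserves $U$. Now $\om\circ g$ is a weight vector. So $U\otimes_K\Om$
is preserved by the matrices $g\,\diag(\la,\la^{-1})\,g^{-1}$, $\la\in\Om^*$, and
\begin{equation}
Z_{ij}\in\fs\otimes_K\Om.
\label{eq:Z}
\end{equation}
This holds for the embeddings belonging to each $v\in\Pi$.

\smallskip\noindent{\em Step 3.}
Use the $\si_i$ belonging to $v=\iy$. There is $\ga\in GL_2(R_\Om)$ which sends
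the columns $(1,0)$, $(0,1)$, $(1,1)$ to invertible multiples of
$(\si_1,1)$, $(\si_2,1)$, $(\si_3,1)$. The matrices $\ga^{-1}Z_{ij}\ga$ then have
entries in $\Om$, and they span $\fsl_2(\Om)$. Thus
$\ga^{-1}(\fs\otimes_K\Om)\ga$ is a Lie subalgebra of
$\fsl_2(\Om)\otimes_\Om R_\Om$ which contains $\fsl_2(\Om)$. The adjoint
representation of $\fsl_2$ is irreducible and $[\fsl_2,\fsl_2]=\fsl_2$. Hence
\[
\ga^{-1}(\fs\otimes_K\Om)\ga=\fsl_2(\Om)\otimes_\Om R'
\]
for a subalgebra $R'\subset R_\Om$ containing $1$.

If $R'=R_\Om$, then $U\otimes_K\Om$ is preserved by the connected group
$SL_2(R_\Om)$. Its elements vanish at $(1,0)$, hence on the orbit of this point.
This orbit contains all $(\xi,\eta)$ with $\xi$ invertible, so $U=0$, a
contradiction. Thus $R'\ne R_\Om$, and in particular $\rho\ge1$.

\smallskip\noindent{\em Step 4.}
In case (D) an element with nonzero coefficient of $t$ generates $R_\Om$. So
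$R'$ maps into the constants under $R\to R_1:=\CC[t]/(t^2)$. In case (AW) a
proper subalgebra fails to separate two coordinates, say those with indices
$i<i'$. So $R'$ maps into the constants under the corresponding projection
$R\to R_1:=\CC^2$.

In both cases the image $\fs_1$ of $\fs$ in $\fsl_2(R_1\otimes K)$ becomes
conjugate to $\fsl_2(\Om)$ after extension of scalars. Hence $\fs_1$ is the
graph of a derivation of $\fsl_2(K)$ in case (D), and of an automorphism of
$\fsl_2(K)$ in case (AW). Derivations of $\fsl_2(K)$ are inner, and
automorphisms are conjugations by elements of $GL_2(K)$. Therefore
\[
\fs_1=\beta\,\fsl_2(K)\,\beta^{-1},\qquad
\beta=1+tB\ \mbox{ in case (D)},\quad \beta=(1,B)\ \mbox{ in case (AW)},
\]
with a matrix $B=(b_{kl})$ over $K$, which is invertible in case (AW).

Now let $v\in\Pi$ be arbitrary. By \eqref{eq:Z} the image of $Z_{12}$ has the
form $\beta X\beta^{-1}$ with $X\in\fsl_2(\Om)$. The column $(\si_1,1)$ is an
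eigenvector of $Z_{12}$ for the eigenvalue $-1$. So its image is a multiple of
$\beta$ times a column with entries in $\Om$. Undoing the first embedding, we
find in $F_v$ that
\[
S'=b_{11}S+b_{12}-S\,(b_{21}S+b_{22}),\qquad\mbox{respectively}\qquad
\tha^{i'}S=\frac{b_{11}\,\tha^iS+b_{12}}{b_{21}\,\tha^iS+b_{22}}\,.
\]
The matrix $B$ and the indices $i,i'$ do not depend on $v$. So $u$ is
Laguerre-Hahn, with $k=i'-i$ in case (AW). This is a contradiction.
\qed

\section{The degree of a structure relation}
\label{sec:degree}
The functions of the second kind $r_n:=Sp_n-p^{(1)}_{n-1}$ satisfy
$r_n=h_nx^{-n-1}+O(x^{-n-2})$. For $n\ge1$ put
\[
T_n:=\begin{pmatrix}p_n&-p^{(1)}_{n-1}\\p_{n-1}&-p^{(1)}_{n-2}\end{pmatrix},
\qquad D_n:=\diag(x^n,x^{-n}),
\]
where $p^{(1)}_{-1}=0$. Then
\begin{equation}
T_n\,E(S)=\begin{pmatrix}p_n&r_n\\p_{n-1}&r_{n-1}\end{pmatrix}=G_nD_n,
\qquad G_n=\diag(1,h_{n-1})+O(x^{-1}).
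\label{eq:factor}
\end{equation}
In particular the polynomial $\det T_n$ is the nonzero constant $h_{n-1}$.

\medskip\noindent{\bf Proof of Theorem \ref{th:gap}}\quad
Let $\cP$ be as in \S\ref{sec:spaces}. Suppose that for infinitely many $n$
there is a nonzero $\Phi_n\in\cP$, with coefficients in $\La$, such that
\[
\Phi_n(\hat p_n,\hat p_{n-1})=0,\qquad\deg\Phi_n\le\tau n.
\]
We will bound the constant $\tau$ from below. Put $\Psi_n:=\Phi_n\circ\hat T_n$.
This is a nonzero element of $\cP_0$ with coefficients in $\La$, and
$\deg\Psi_n\le(\tau+d)n$.

Let $\ell_{v,i}$ be the forms \eqref{eq:forms} for $\si=\hat S\in R\otimes F_v$.
By \eqref{eq:factor},
\[
\Psi_n\circ E(\hat S)=\Phi_n\circ\hat G_n\circ\hat D_n.
\]
The coordinates of $\hat G_n$ have $\deg_v\le0$. The matrix $\hat D_n$ acts
separately on $\xi$ and on $\eta$, with coefficients of $\deg_v$ at most $n$ and
at most $-n$, respectively. Hence
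\begin{equation}
\deg_v\ell_{v,i}(\Psi_n)\le\deg_v\Phi_n+w_in.
\label{eq:estimate}
\end{equation}
The coefficients of the $\ell_{v,i}$ are polynomials in
$S,\tha S,\ldots,\tha^\rho S$. By (H) there is a nonzero $f_v\in F_v$ such that
all forms $f_v\ell_{v,i}$ have holonomic coefficients.

Identify elements of $\cP$ with their columns of coefficients. Let $m$ be the
least integer with the following property: for infinitely many of our $n$, the
vector $\Psi_n$ lies in a subspace $U_n\subset\cP_0$ of dimension $m$ which is
spanned by the columns of a matrix $C_n$ with $m$ columns and with bounded
entries in $\La$. Since we may take $U_n=\cP_0$, we have $1\le m\le\dim\cP-1$.
Restrict to these $n$. By Cramer's rule there is a nonzero $m\times m$ minor
$\de_n$ of $C_n$ such that
\[
\de_n\Psi_n=C_ny_n,\qquad 0\ne y_n\in\La^m,\qquad
\deg y_n\le(\tau+d)n+O(1).
\]

For each $v$ and $n$ choose a set $I$ which attains the maximum in the
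definition \eqref{eq:nu} of $\nu_v(U_n)$. The $m$ linear forms
\[
y\mapsto f_v\,\ell_{v,i}(C_ny),\qquad i\in I,
\]
are linearly independent. Their coefficients lie in a finite dimensional space
of holonomic series which does not depend on $n$. Fix $\ep>0$ and apply
Proposition \ref{th:subspace} to these forms and to $y_n$.

The first alternative occurs for only finitely many $n$. Indeed, the kernel of
a nonzero row with bounded entries has a basis with bounded entries, so
otherwise $m$ would not be minimal. Thus \eqref{eq:subspace} holds for large
$n$. Together with \eqref{eq:estimate} it gives
\[
|\Pi|\,m\,\tau n-n\sum_{v\in\Pi}\nu_v(U_n)\ge-\ep(\tau+d)n-O(1).
\]
By Proposition \ref{th:slope} the sum over $v$ is at least $1$. Let $n\to\iy$
and then $\ep\to0$. For $\cP$ the space of polynomials of total degree at most
$d$ we obtain
\[
\tau\ge\frac1{|\Pi|\,m}\ge\frac1{2(N-1)}>\frac1{2N}\,.
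\]
This proves (i).

If $\cP$ is the space of linear forms, then all weights are $\pm1$, so
$\nu_v(U_n)\equiv m\pmod2$. In case (AW) the sum over $v$ is therefore even.
So in both cases it is at least $|\Pi|$, and $\tau\ge1/m\ge1/(2\rho+1)$. This
is the lower bound in (ii).

For the upper bound let $\de\ge n/(2\rho+1)$ be an integer. In case (D) a
linear relation with coefficients of degree at most $\de$ has
$(2\rho+2)(\de+1)$ unknowns, subject to $n+\de+1$ homogeneous linear equations.
In case (AW) take as coefficients polynomials in $z$ of degree at most $2\de$.
Then there are $(2\rho+2)(2\de+1)$ unknowns and $2n+2\de+1$ equations. In both
cases there is a nonzero solution.
\qed

\section{Laguerre-Hahn polynomials}
\label{sec:LH}
\noindent{\bf Proof of Theorem \ref{th:main}}\quad
The implication (b)$\Rightarrow$(c) is trivial, and (d)$\Rightarrow$(a) follows
from Theorem \ref{th:gap}.

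\smallskip\noindent(c)$\Rightarrow$(d).\quad
The equations for $p_n$ are relations as required in (d), so we only have to
prove (H). For the $n$ occurring in (c) consider
\[
f_{1,n}:=z^{-n}p^{(1)}_{n-1},\qquad f_{2,n}:=z^{-n}p_n
\qquad\mbox{in }\CC[[z^{-1}]].
\]
The constant term of $f_{2,n}$ is nonzero, and
$Sf_{2,n}-f_{1,n}=O(z^{-2n-1})$. Conjugation by $z^n$ turns $\tha$ into
$\tha+n/z$, respectively $q^n\tha$. So $f_{1,n}$ and $f_{2,n}$ satisfy linear
equations of bounded order whose coefficients are polynomials in $z$ of bounded
degree.

Take a non-principal ultrafilter on the set of these $n$, and let $\CC^*_{\,\rm u}$
be the corresponding ultrapower of $\CC$. It is a field containing $\CC$.
Passing coefficientwise to this field, we obtain power series $f_1,f_2$ in
$z^{-1}$ over it with $f_2\ne0$ and $Sf_2=f_1$. Each of them satisfies a
nontrivial linear equation with polynomial coefficients.

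Let $k_0$ be the countable field generated over $\QQ$ by $q$ and the moments of
$u$. The coefficients of $f_1,f_2$ and of their equations generate a countable
extension of $k_0$. This extension embeds into $\CC$ over $k_0$, because $\CC$
is algebraically closed and has infinite transcendence degree over $k_0$. The
embedding fixes $S$ and commutes with $\tha$. So the images of $f_1$ and $f_2$
are holonomic series with quotient $S$.

\smallskip\noindent(a)$\Rightarrow$(b).\quad
This is the known implication (\cite{M84}, \cite{M88}, \cite{B}), but it can be
read off quickly from \eqref{eq:factor}. In case (AW) write $\tha$ for $\tha^k$.
Let $\bs$ be the column $(S,1)$. There is a matrix $B$ over $K$, invertible in
case (AW), such that for each $v$ and some $\la\in F_v$
\begin{equation}
\tha\bs=(B+\la)\bs,\qquad\mbox{respectively}\qquad\tha\bs=\la B\bs.
\label{eq:line}
\end{equation}
This is a rewriting of \eqref{eq:ricD} if $g_0\ne0$, and of \eqref{eq:ricAW} if
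$g_0g_3\ne g_1g_2$. If $g_0=0$ in \eqref{eq:ricD}, then $S$ is quadratic over
$K$, so $S'\in K+KS$. If $g_0g_3=g_1g_2$ in \eqref{eq:ricAW}, then the left-hand
side factorizes and both expansions of $S$ are rational in $z$. These two
rational functions differ, since $S$ is not rational in $x$. So $B$ can be
prescribed on the two columns $\bs$.

Define matrices $B_n$ over $K$ by
\begin{equation}
\tha T_n=B_nT_n-T_nB,\qquad\mbox{respectively}\qquad
\tha T_n=B_nT_nB^{-1}.
\label{eq:sylvester}
\end{equation}
They have a common denominator, since $\det T_n$ is constant. Write $E=E(S)$.
By \eqref{eq:line} the matrix $\tilde B:=E^{-1}BE-E^{-1}\tha E$, respectively
$\tilde B:=(\tha E)^{-1}BE$, is lower triangular. By \eqref{eq:factor}, $B_n$
equals
\[
(\tha G_n)G_n^{-1}+G_n\bigl(\tha D_n+D_n\tilde B\bigr)D_n^{-1}G_n^{-1},
\quad\mbox{respectively}\quad
(\tha G_n)(\tha D_n)\tilde BD_n^{-1}G_n^{-1}.
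\]
Hence $\deg_vB_n$ is bounded above, and the entries of $B_n$ are rational
functions of bounded degree. Let $f$ be an entry of $T_n$. By
\eqref{eq:sylvester} the five functions $f,\tha f,\ldots,\tha^4f$ are linear
combinations of the four entries of $T_n$, with rational coefficients of bounded
degree. So they satisfy a nontrivial linear relation with coefficients of
bounded degree.
\qed

\medskip
For holonomic $S$ the answer to Askey's question takes a simple form.

\begin{corollary}
\label{th:semi}
In case {\rm(D)} let $S$ be holonomic and not algebraic. Suppose that for
infinitely many $n$ there is a relation $\Phi_n$ for $p_n$ of bounded order and
bounded total degree with $\deg\Phi_n=o(n)$. Then $u$ is semi-classical, so the
$p_n$ satisfy a structure relation \eqref{eq:structure}.
\end{corollary}
\Proof
By Theorem \ref{th:main} we have \eqref{eq:ricD}, and $g_0\ne0$ since $S$ is
transcendental. If $g_1\ne0$, then $S^{(j)}$ is a polynomial in $S$ of degree
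$j+1$ over $K$. The derivatives of $S$ would then be linearly independent over
$K$. So $g_1=0$. For the equivalence with \eqref{eq:structure} see \cite{Mar}.
\qed

\begin{remark}
The weight $-\log x$ on $(0,1)$ has moments $(j+1)^{-2}$, so
$S=\mathrm{Li}_2(1/x)$ is holonomic. The weight is not algebraic and its
logarithmic derivative is not rational. By Stieltjes inversion $S$ is neither
algebraic nor semi-classical. So Theorem \ref{th:gap} applies to the Pad\'e
denominators of the dilogarithm.

It also applies to the weights $x^aK_b(2\sqrt x)$ on $(0,\iy)$, $a+1>|b|/2$,
from Prudnikov's problem (see \cite{VY}). Their moments are
$\thalf\Gamma(j+a+1+\thalf b)\,\Gamma(j+a+1-\thalf b)$, so $S$ is holonomic and
divergent. It is not semi-classical. Indeed, \eqref{eq:ricD} with $g_1=0$ gives
a recurrence relation for the moments with coefficients linear in $j$, and hence
a bound $C^{j+1}j!$ for them.

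A hypergeometric polynomial ${}_rF_s$ in $x$ satisfies a linear equation whose
order and degree are bounded in terms of $r$ and $s$, whatever its parameters
are. Such bounds persist under sums, products and multiplication by rational
functions of bounded degree. So for these weights no infinite subsequence of
the $p_n$ is given by formulas of bounded length in such polynomials.
\end{remark}

\section{Polynomials with minimal order six}
\label{sec:six}
Magnus \cite[\S5]{M95} found that, for masses $(k-\thalf)^{-2}$ at the points
$\cos(k-\thalf)\vartheta$ with $\vartheta/\pi$ irrational, every orthogonal
polynomial is a combination of three Chebyshev polynomials. We use the measure
\eqref{eq:measure} because the verification is shorter for it. In this section
$\mathsf T_l$ is the Chebyshev polynomial of the first kind.

\medskip\noindent{\bf Proof of Theorem \ref{th:six}}\quad
Let $t_l\in[0,\thalf]$ be the distance from $l\al$ to the nearest integer. The
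numbers $t_0=0,t_1,t_2,\ldots$ are distinct and dense in $[0,\thalf]$. From the
Fourier series
\[
\sum_{k\in\ZZ}\frac{\cos2\pi kt}{1+k^2}=\frac{\pi\cosh\pi(1-2t)}{\sinh\pi}
\qquad(0\le t\le1)
\]
we obtain $\int\mathsf T_l\mathsf T_m\,d\mu=G(t_l,t_m)$, where
\[
G(s,t)=G(t,s):=\frac{\pi}{\sinh\pi}\,\cosh2\pi s\,\cosh\pi(1-2t)
\qquad(0\le s\le t\le\thalf).
\]

For $n\ge1$ let $t_i$ and $t_j$ be the left and right neighbours of $t_n$ among
$t_0,\ldots,t_{n-1}$. For every $l<n$ the function $f(t)=G(t,t_l)$ satisfies
$f''=4\pi^2f$ on $[t_i,t_j]$. Hence $f(t_n)=a_nf(t_i)+b_nf(t_j)$ with
\[
a_n=\frac{\sinh2\pi(t_j-t_n)}{\sinh2\pi(t_j-t_i)}>0,\qquad
b_n=\frac{\sinh2\pi(t_n-t_i)}{\sinh2\pi(t_j-t_i)}>0.
\]
These numbers do not depend on $l$. Thus, up to a constant factor,
\begin{equation}
p_n=\mathsf T_n-a_n\mathsf T_i-b_n\mathsf T_j.
\label{eq:trinomial}
\end{equation}
If there is no right neighbour, then each $f$ is a multiple of
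$\cosh\pi(1-2t)$ on $[t_i,\thalf]$. In that case \eqref{eq:trinomial} holds with
$b_n=0$, any $j$, and $a_n=\cosh\pi(1-2t_n)/\cosh\pi(1-2t_i)$.

It follows that $p_n$ is killed by each of the operators
\[
\prod_{l\in(n,i,j)}\Bigl((1-x^2)\frac{d^2}{dx^2}-x\frac d{dx}+l^2\Bigr),
\qquad
\prod_{l\in(n,i,j)}(\tha-q^l)(\tha-q^{-l}),
\]
where $\tha$ is the $q$-shift. These give the equations of order six.

Next choose $t^*\in(0,\thalf)$ with $2t^*\notin\ZZ+\ZZ\al$, and let $n\to\iy$
along a sequence for which $t_n\to t^*$. By density the right neighbour
eventually exists, and $t_i,t_j\to t^*$. So the six integers $\pm n,\pm i,\pm j$
are eventually distinct. If $\Delta$ is the difference of two of them, then the
distance from $\Delta\al$ to $\{0,\pm2t^*\}+\ZZ$ tends to zero. No fixed nonzero
integer has this property. Hence the mutual distances of the six integers tend
to infinity.

Write $x=\thalf(\zeta+\zeta^{-1})$. By \eqref{eq:trinomial}, $p_n$ is a linear
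combination of the six powers $\zeta^e$, $e\in\{\pm n,\pm i,\pm j\}$, with
nonzero coefficients. A linear equation of order at most five with coefficients
of bounded degree can be rewritten as
\[
\sum_{l=0}^5c_l(\zeta)\,\Theta^lp_n=0,
\]
with polynomials $c_l$ of bounded degree, not all zero. Here
$\Theta=\zeta\,d/d\zeta$ in case (D), and $\Theta$ is the $q$-shift in case
(AW). We have $\Theta\zeta^e=\la_e\zeta^e$ with $\la_e=e$, respectively
$\la_e=q^e$. For large $n$ in our sequence the contributions of the six powers
do not overlap. So $\sum_lc_l(\zeta)\,\la_e^l=0$ for six different values
$\la_e$. Then all $c_l$ vanish, a contradiction.

In case (AW) this argument also applies with $q^k$ instead of $q$. So statement
(b) of Theorem \ref{th:main} fails in both cases, and the $p_n$ are not
Laguerre-Hahn.
\qed

\begin{remark}
By Theorem \ref{th:main} the Stieltjes function of \eqref{eq:measure} is not a
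quotient of holonomic series. Moreover, although every $p_n$ has the explicit
form \eqref{eq:trinomial}, no infinite subsequence of the associated polynomials
satisfies linear equations of bounded order with coefficients of bounded degree.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AC}
W. A. Al-Salam and T. S. Chihara,
{\em Another characterization of the classical orthogonal polynomials},
SIAM J. Math. Anal. 3 (1972), 65--70.

\bibitem{B}
G. Bangerezako,
{\em The fourth order difference equation for the Laguerre-Hahn polynomials
orthogonal on special non-uniform lattices},
Ramanujan J. 5 (2001), 167--181.

\bibitem{CS}
K. Castillo and B. Shapiro,
{\em The solution of the Bochner--Krall problem}, arXiv:2611.11742.

\bibitem{CC}
D. V. Chudnovsky and G. V. Chudnovsky,
{\em Rational approximations to solutions of linear differential equations},
Proc. Nat. Acad. Sci. U.S.A. 80 (1983), 5158--5162.

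\bibitem{FW}
G. Faltings and G. W\"ustholz,
{\em Diophantine approximations on projective spaces},
Invent. Math. 116 (1994), 109--138.

\bibitem{H78}
W. Hahn,
{\em On differential equations for orthogonal polynomials},
Funkcial. Ekvac. 21 (1978), 1--9.

\bibitem{H83}
W. Hahn,
{\em \"Uber Differentialgleichungen f\"ur Orthogonalpolynome},
Monatsh. Math. 95 (1983), 269--274.

\bibitem{HS}
C. Hardouin and M. F. Singer,
{\em Differential Galois theory of linear difference equations},
Math. Ann. 342 (2008), 333--377.

\bibitem{KMR}
M. Khalfallah, P. Maroni and Z. da Rocha,
{\em On a general method for deriving a fourth-order differential equation
satisfied by Laguerre-Hahn orthogonal polynomials with new results for the
class 0 analogous to Hermite}, arXiv:2605.23720.

\bibitem{KR}
M. Khalfallah and Z. da Rocha,
{\em On higher-order differential equations for Laguerre-Hahn orthogonal
polynomials}, arXiv:2609.22922.

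\bibitem{K}
T. H. Koornwinder,
{\em The structure relation for Askey-Wilson polynomials},
J. Comput. Appl. Math. 207 (2007), 214--226.

\bibitem{L}
E. Laguerre,
{\em Sur la r\'eduction en fractions continues d'une fraction qui satisfait \`a
une \'equation diff\'erentielle lin\'eaire du premier ordre dont les
coefficients sont rationnels},
J. Math. Pures Appl. (4) 1 (1885), 135--165.

\bibitem{M84}
A. P. Magnus,
{\em Riccati acceleration of Jacobi continued fractions and Laguerre-Hahn
orthogonal polynomials},
Lecture Notes in Math. 1071, Springer, 1984, pp.~213--230.

\bibitem{M88}
A. P. Magnus,
{\em Associated Askey-Wilson polynomials as Laguerre-Hahn orthogonal
polynomials},
Lecture Notes in Math. 1329, Springer, 1988, pp.~261--278.

\bibitem{M95}
A. P. Magnus,
{\em Special nonuniform lattice (snul) orthogonal polynomials on discrete dense
sets of points},
J. Comput. Appl. Math. 65 (1995), 253--265; arXiv:math/9502228.

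\bibitem{Mar}
P. Maroni,
{\em Une th\'eorie alg\'ebrique des polyn\^omes orthogonaux. Application aux
polyn\^omes orthogonaux semi-classiques},
in: Orthogonal polynomials and their applications, Baltzer, 1991, pp.~95--130.

\bibitem{O}
C. F. Osgood,
{\em Sometimes effective Thue-Siegel-Roth-Schmidt-Nevanlinna bounds, or better},
J. Number Theory 21 (1985), 347--389.

\bibitem{St}
N. Steinmetz,
{\em Eine Verallgemeinerung des zweiten Nevanlinnaschen Hauptsatzes},
J. Reine Angew. Math. 368 (1986), 134--141.

\bibitem{VY}
W. Van Assche and S. B. Yakubovich,
{\em Multiple orthogonal polynomials associated with Macdonald functions},
Integral Transforms Spec. Funct. 9 (2000), 229--244.
\end{thebibliography}

\end{document}
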